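\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}

\def\R{\mathbb{R}}
\def\d{\partial}
\def\eps{\varepsilon}
\def\Lb{\underline{L}}
\def\jb#1{\langle #1\rangle}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{The optimal range of global pointwise decay\\ for defocusing nonlinear wave systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bieli and Szpak proved that large solutions of the defocusing wave equation in three space dimensions decay at the small data rate when the power satisfies $3\le p<5$. We prove their estimate for all $p\ge p_*=(1+\sqrt{17})/2$, for the scalar equation and for systems with a positive homogeneous potential. No symmetry is needed for $p<5$. For $p\ge5$ we treat all global radial solutions, and thereby exclude blow-up in infinite time in the whole supercritical range. For systems the exponent $p_*$ is optimal: for each $1+\sqrt2<p<p_*$ we construct a potential and smooth, compactly supported radial data for which the estimate fails. Below $p_*$ we still obtain decay like $1/t$ for $p>5/2$ and scattering for $p>7/3$.
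\end{abstract}

\section{Introduction}

This paper concerns large solutions $\phi:[0,\infty)\times\R^3\to\R^m$ of
\begin{equation}\label{eq:wav}
 \d_t^2\phi-\Delta\phi+\nabla F(\phi)=0 .
\end{equation}
Here $F$ is a \emph{potential of power $p$}: it is smooth and positive on $\R^m\setminus\{0\}$ and positively homogeneous of degree $p+1$. The main example is the scalar equation, with $m=1$ and $\nabla F(\phi)=|\phi|^{p-1}\phi$. The conserved energy
\[
 \mathcal E=\int_{\R^3}\Big(\frac12|\d_t\phi|^2+\frac12|\nabla_x\phi|^2+F(\phi)\Big)dx
\]
is positive. Write $r=|x|$, $u=t+r$, $v=t-r$ and $\jb s=1+|s|$. We ask for which $p$ the solutions satisfy
\begin{equation}\label{eq:main}
 |\phi(t,x)|\le\frac{C}{\jb u\,\jb v^{p-2}} .
\end{equation}

For small data \eqref{eq:main} holds for all $p>1+\sqrt2$ \cite{John,Asakura}, and the rate is attained \cite{SBCR}. For large data and the scalar equation, global existence is due to J\"orgens \cite{Joergens} for $p<5$ and to Grillakis \cite{Grillakis} for $p=5$. Boundedness and first decay rates were found by Pecher \cite{Pecher} and Strauss \cite{Strauss68}. Bieli and Szpak proved \eqref{eq:main} for compactly supported data and $3\le p<5$, first in spherical symmetry \cite{BS09} and then in general \cite{BS10}. Looi \cite{Looi} treated $p=5$. The best results we know for $2<p<3$ are those of Yang \cite{Yang}. With
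\[
 p_*:=\frac{1+\sqrt{17}}2=2.5615\ldots
\]
he obtained, for data in weighted Sobolev spaces, decay like $1/t$ for $p>p_*$, a uniform rate slower than $t^{-3/5}$ for $2<p\le p_*$, and scattering for $p>2.3542$. For $p\le2$ see \cite{WY}. For $p>5$, scattering is known if the critical Sobolev norm stays bounded \cite{KM,KV}, but we know of no decay theorem for arbitrary large global solutions. Blow-up in finite time occurs for suitable systems \cite{Tao} and for the scalar equation in higher dimensions \cite{CIP,SWZ}.

\subsection*{The main result and the method}

By a solution we mean a $C^2$ solution of \eqref{eq:wav} on some slab $0\le t<T_*\le\infty$ whose data satisfy
\begin{equation}\label{eq:data}
 \jb x^{p-1}|\phi(0,x)|+\jb x^{p}|\nabla_{t,x}\phi(0,x)|\le K
\end{equation}
for some $K<\infty$. It is global if $T_*=\infty$. Neither smallness nor compact support is assumed. We prove the following.
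\begin{enumerate}
\item Let $p\ge p_*$. Every global solution satisfies \eqref{eq:main}, provided that $p<5$ or that the solution is radial (Corollary~\ref{cor:main}).
\item For radial solutions with $p\ge5$ the estimate holds for $t+r\ge T_0$, with $T_0$ and $C$ depending only on $F$ and $K$, whether or not the solution is global (Theorem~\ref{thm:radial}). For the scalar equation all smooth, compactly supported radial data have a global weak solution with this property (Corollary~\ref{cor:weak}).
\item For every $1+\sqrt2<p<p_*$ there are a potential on $\R^5$ and smooth, compactly supported radial data for which \eqref{eq:main} is false (Theorem~\ref{thm:counter}).
\item Without symmetry, solutions decay like $1/t$ for $5/2<p<p_*$ and scatter in the energy space for $7/3<p<p_*$ (Theorem~\ref{thm:below}).
\end{enumerate}
Thus, among the powers $p>1+\sqrt2$ allowed by the small data theory, the radial estimate of \cite{BS09} holds for all potentials and all global solutions \emph{if and only if} $p\ge p_*$. For the scalar equation with $p_*<p\le5$, item 1 is essentially contained in \cite{BS10,Looi,Yang}, since Yang's bound can be iterated. As far as we know, the endpoint $p_*$, the range $p>5$ and items 2--4 are new. We do not decide whether \eqref{eq:main} holds for the \emph{scalar} equation when $1+\sqrt2<p<p_*$.

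As in \cite{Pecher,BS09,Yang}, the decay proofs bound Kirchhoff's integral by a flux through the backward light-cone. The flux comes from a variant of the multiplier $r^\gamma(\d_t+\d_r)$ of Dafermos and Rodnianski \cite{DR}, which Yang applied to this problem. It shows that every bounded solution decays. In the radial supercritical case a maximal function selects a time at which the solution is small at all spacelike separated points, and this smallness persists.

The counterexample is asymptotic to a solution which is self-similar up to a rotation of $\R^5$. We use the idea of Tao \cite{Tao} of choosing first the inner products of the field and its derivatives, then the field, and the potential last. Unlike his, our solution fills a forward light-cone and must be free of incoming radiation. The construction meets this condition for $1+\sqrt2<p<p_*$.

\section{Light-cone integrals}\label{sec:cone}

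Let $p>2$. For a point $q=(t_0,x_0)$ put $U=t_0+|x_0|$ and $V=t_0-|x_0|$. Let $\N(q)$ be the mantle of its backward light-cone in $t\ge0$, parametrized by $x$, and put $s=|x-x_0|=t_0-t$ and $d\mu=dx/(4\pi s)$. Kirchhoff's formula reads
\begin{equation}\label{eq:kirch}
 \phi(q)=\phi_L(q)-\int_{\N(q)}\nabla F(\phi)\,d\mu .
\end{equation}
By \eqref{eq:data}, the free wave with the same data obeys the standard bound \cite{Asakura}
\begin{equation}\label{eq:free}
 |\phi_L|\le CK\jb u^{-1}\jb v^{2-p}.
\end{equation}
In pointwise estimates we may assume $x_0\ne0$, by continuity. On $\N(q)$ we have $|V|\le u\le U$ and $-u\le v\le V$, and for spherically symmetric $G$
\begin{equation}\label{eq:mean}
 \int_{\N(q)}G\,d\mu=\frac1{2(U-V)}\int_{|V|}^U\int_{-u}^V r\,G\,dv\,du .
\end{equation}
Distinguishing the cases $\jb U\le2\jb V$ and $\jb U>2\jb V$ one finds
\begin{equation}\label{eq:av}
 \frac1{U-V}\int_{|V|}^U\jb u^{-\sigma}du\le
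 \begin{cases}C\jb U^{-1}\jb V^{1-\sigma},&\sigma>1,\\ C\jb U^{-\sigma},&\sigma<1.\end{cases}
\end{equation}
Since $r\le u$, this gives John's estimate
\begin{equation}\label{eq:john}
 \int_{\N(q)}\jb u^{-p}\jb v^{-k}d\mu\le C\jb U^{-1}\jb V^{2-p}\qquad(k>1).
\end{equation}

Our flux will carry the weight
\[
 Q:=\jb U\,\jb u^{\gamma-1}(V-v),\qquad 1<\gamma<2 .
\]
Let $0<b<1$, $j\in\R$ and $\sigma:=j-1+(\gamma-1)b$. If $1-b<k<1$, then
$\int_{-\infty}^V(V-v)^{-b}\jb v^{-k}dv\le C\jb V^{1-b-k}$. Also $\int_{-u}^V(V-v)^{-b}dv\le Cu^{1-b}$. Hence \eqref{eq:mean} and \eqref{eq:av} yield
\begin{align}
 \int_{\N(q)}Q^{-b}\jb u^{-j}\jb v^{-k}d\mu&\le C\jb U^{-1-b}\jb V^{2-\sigma-b-k}&&(\sigma>1,\ 1-b<k<1),\label{eq:Q1}\\
 \int_{\N(q)}Q^{-b}\jb u^{-j}d\mu&\le C\jb U^{1-\sigma-2b}&&(\sigma+b<2).\label{eq:Q2}
\end{align}

\section{Evolution of the weighted energy}\label{sec:energy}

Let $p>7/3$, $1<\gamma<2$ and $\gamma\le p-1$. Put $w=r\phi$, $L=\d_t+\d_r$, $\Lb=\d_t-\d_r$ and $\hat x=x/r$. Let $\nabla_T$ be the part of $\nabla_x$ tangent to the spheres, and let $e=\frac12|\nabla_Tw|^2+r^2F(\phi)$. Equation \eqref{eq:wav} becomes
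\[
 L\Lb w-r^{-2}\Delta_{S^2}w+r\nabla F(\phi)=0 .
\]
Multiply it by $fLw$, where $f(t,r)\ge0$ is locally Lipschitz. The result is $\d_tJ^0+\operatorname{div}\vec J=-r^{-2}\B_f$, with
\begin{gather*}
 r^2J^0=f\Big(e+\frac12|Lw|^2\Big),\qquad r^2\vec J=f\Big(e-\frac12|Lw|^2\Big)\hat x-f\,Lw\cdot\nabla_Tw,\\
 \B_f=-\frac12(\Lb f)|Lw|^2-(Lf)\,e+\frac fr\Big[|\nabla_Tw|^2+r^2\big(\phi\cdot\nabla F(\phi)-2F(\phi)\big)\Big].
\end{gather*}
We choose $f=\ell^\gamma$, where $\ell:=1+r+|v|/4$ is comparable to $\jb u$, and write $\B=\B_{\ell^\gamma}$. We have $L\ell=1$, $\Lb\ell\le-1/2$ and $\phi\cdot\nabla F-2F\ge\gamma F$. Therefore
\begin{equation}\label{eq:bulk}
 \B\ge\ell^{\gamma-1}\Big[\frac\gamma4|Lw|^2+\Big(1-\frac\gamma2\Big)|\nabla_Tw|^2+\gamma\Big(1+\frac{|v|}4\Big)rF(\phi)\Big].
\end{equation}

\begin{Prop}\label{prop:flux}
Every solution satisfies, with $C$ depending only on $F$, $K$ and $\gamma$,
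\begin{gather}
 \iint r^{-2}\B\,dx\,dt+\sup_t\int\ell^\gamma F(\phi)\,dx\le C,\label{eq:spacetime}\\
 \int_{\N(q)}Q\,|\phi|^{p+1}d\mu\le C.\label{eq:flux}
\end{gather}
For a global solution and any $\eps>0$, the part of the integral \eqref{eq:flux} over $\{u\ge R,\ |v|\ge\eps u\}$ tends to zero as $R\to\infty$, uniformly in $q$. A radial solution also satisfies $|w|\le C$.
\end{Prop}

\begin{proof}
Integrate the divergence identity over a solid backward cone, possibly truncated at a time less than $T_*$, with the tube $r<r_1$ removed. The outward flux into the tube is the integral of $f(\frac12|Lw|^2-e)$ over $t$ and $\hat x$. Since $e\to0$ as $r_1\to0$, it is nonnegative in the limit. For $f=\ell^\gamma$ the initial term $\int J^0dx$ is at most $C$ by \eqref{eq:data}, because $\gamma<2p-3$ and $\gamma<p^2-4$. With $n=(x-x_0)/s$, the flux density on the mantle is
\[
 J^0+\vec J\cdot n=\frac f{r^2}\Big[\frac{1-\hat x\cdot n}2|Lw|^2+(1+\hat x\cdot n)e-Lw\cdot(n\cdot\nabla_T)w\Big]\ge f\,(1+\hat x\cdot n)F(\phi).
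\]
The inequality holds because the tangential part of $n$ has length $(1-(\hat x\cdot n)^2)^{1/2}$. All terms thus have a sign. Exhausting the slab by truncated cones gives \eqref{eq:spacetime}. By the law of cosines,
\[
 s(1+\hat x\cdot n)=\frac{(V-v)(U-v)}{u-v}\ge(V-v)\frac{U+u}{2u}\ge(V-v)\frac{\jb U}{2\jb u},
\]
and \eqref{eq:flux} follows.

Next take $f=\zeta\ell^\gamma$ with $\zeta=\chi(u/R)\chi(|v|/(\eps u))$ and $R\ge1$, where $\chi$ increases smoothly from $0$ on $[0,1/2]$ to $1$ on $[1,\infty)$. On the support of $\zeta$ we have $|\nabla_{t,x}\zeta|\le C_\eps/\ell$ and $|v|\ge\eps r/2$. So \eqref{eq:bulk} shows that $\B_f\ge-C_\eps\B$ there. The flux in question is therefore bounded by a constant times
\[
 \iint_{u\ge R/2}r^{-2}\B\,dx\,dt+\int_{t=0,\ r\ge R/2}J^0dx ,
\]
and both terms tend to zero.

In the radial case integrate the identity for $f=\ell^\gamma$ over $\{t\ge0,\ u\le U,\ v\le V\}$. The flux through $v=V$ gives $\int_{|V|}^U\jb u^\gamma|Lw|^2du\le C$. This ray starts on the axis, where $w=0$, or at $t=0$, where $|w|\le K$. Since $\gamma>1$, the Cauchy--Schwarz inequality gives $|w(q)|\le C$.
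\end{proof}

\section{Boundedness}

The subcritical case is classical \cite{Joergens,Pecher}. We recall the proof, which applies to systems.

\begin{Prop}\label{prop:sub}
For $7/3<p<5$ every solution is bounded by a constant depending only on $F$ and $K$.
\end{Prop}

\begin{proof}
The energy flux gives $\int_{\N(q)}|\phi|^{p+1}dx\le C\mathcal E$. Let $S$ be the maximum of $|\phi|$ on a solid backward cone. Split \eqref{eq:kirch} at $s=s_0$ and apply H\"older's inequality to each part. This gives
\[
 S\le C+Cs_0^{(5-p)/(p+1)}S+Cs_0^{(2-p)/(p+1)}.
\]
Now choose $s_0$ small.
\end{proof}

In particular, $C^3\times C^2$ data have global solutions in this range. For $p>5$ there is no such a priori bound for all potentials \cite{Tao}. In spherical symmetry, however, there is one at late times.

\begin{Prop}\label{prop:rad}
Let $p\ge5$. For every sufficiently small $\eps>0$ there is $T_1=T_1(F,K,\eps)$ such that every radial solution satisfies $|\phi|\le\eps$ at all points of its domain with $u\ge T_1$.
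\end{Prop}

\begin{proof}
Let $I(u)=\int r|\nabla F(\phi)|\,dr$ and $H(u)=\int rF(\phi)\,dr$, both taken along the ray $t+r=u$, $0\le t<T_*$, and set to zero for $u<0$. By \eqref{eq:mean},
\begin{equation}\label{eq:radkirch}
 |\phi(q)|\le|\phi_L(q)|+\frac1{U-V}\int_{|V|}^UI(u)\,du .
\end{equation}
Proposition~\ref{prop:flux} with $\gamma=3/2$ gives $\int H\,du\le C$ and $|\phi|\le C/r$. Where $|\phi|\ge\eps$ we have $|\nabla F(\phi)|\le C\eps^{-1}F(\phi)$. Moreover
\begin{equation}\label{eq:smallray}
 \int_0^\infty r\min(\eps,C/r)^p\,dr\le C\eps^{p-2}.
\end{equation}
Hence $I\le C\eps^{-1}H+C\eps^{p-2}$.

Let $T\ge1$. By the weak $(1,1)$ inequality for the uncentred maximal function, there is $t_1\in[T,2T]$ such that the mean of $H$ over every interval containing $t_1$ is at most $C/T$. If $V\le t_1\le U$, then \eqref{eq:free} and \eqref{eq:radkirch} give
\[
 |\phi(q)|\le C\big(\eps^{-1}T^{-1}+\eps^{p-2}\big).
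\]
As $p>3$, the right side is at most $\eps$ if $\eps$ is small and $T$ is a large multiple of $\eps^{-2}$.

It remains to treat $V\ge t_1$. Then $\N(q)$ lies in $u\ge t_1$. Suppose that $|\phi|\le2\eps$ on $\{v\ge t_1,\ t\le t_0\}$. Then $|\phi|\le2\eps$ on all of $\N(q)$, and \eqref{eq:smallray} gives $|\phi(q)|\le C(T^{-1}+\eps^{p-2})\le\eps$. A continuity argument in $t_0$ completes the proof, with $T_1=2T$.
\end{proof}

\section{Decay}

\begin{Theorem}\label{thm:bounded}
Let $p\ge p_*$. Every bounded global solution satisfies \eqref{eq:main}.
\end{Theorem}

\begin{proof}
Take $\gamma=p_*-1$ and $b=\gamma/2=0.78\ldots$, so that $\gamma b+b=2$. Put $h=\jb u^{-1}\jb v^{-1/2}$. We claim that
\begin{equation}\label{eq:kato}
 \int_{\N(q)\cap\{u\ge R\}}|\phi|^{p-1}h\,d\mu\le o(1)\,h(q)\qquad\text{as }R\to\infty,\text{ uniformly in }q.
\end{equation}
Since $\phi$ is bounded and $b/(1+b)\le(p-1)/(p+1)$, we have $|\phi|^{p-1}\le C|\phi|^{(p+1)b/(1+b)}$. So for any $\N'\subset\N(q)$,
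\[
 \int_{\N'}|\phi|^{p-1}h\,d\mu\le C\Big(\int_{\N'}Q|\phi|^{p+1}d\mu\Big)^{\frac b{1+b}}\Big(\int_{\N'}Q^{-b}h^{1+b}d\mu\Big)^{\frac1{1+b}}.
\]
Apply \eqref{eq:Q1} with $j=1+b-\theta$ and $k=(1+b)/2+\theta$, so that $\sigma=2-b-\theta$. For small $\theta\ge0$ it gives
\[
 \int_{\N(q)}Q^{-b}h^{1+b}\big(\jb u/\jb v\big)^\theta d\mu\le Ch(q)^{1+b}.
\]
Let $R\ge1/\eps$. On the part where $|v|\le\eps u$ we have $\jb u/\jb v\ge1/(2\eps)$. By \eqref{eq:flux} its contribution to \eqref{eq:kato} is at most $C\eps^{\theta/(1+b)}h(q)$, for a fixed small $\theta>0$. On the part where $|v|\ge\eps u$ we use $\theta=0$, and the flux tends to zero by Proposition~\ref{prop:flux}. This proves \eqref{eq:kato}.

Let $S$ be the maximum of $|\phi|/h$ on a solid backward cone. By \eqref{eq:john} the compact region $u\le R$ contributes at most $C_Rh(q)$ to \eqref{eq:kirch}. Since $p-2>1/2$, we also have $|\phi_L|\le Ch$. For large $R$ we obtain $S\le C_R+S/2$, and so $|\phi|\le Ch$ everywhere. Then $|\nabla F(\phi)|\le C\jb u^{-p}\jb v^{-p/2}$, and \eqref{eq:john} gives \eqref{eq:main}.
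\end{proof}

Propositions~\ref{prop:sub} and \ref{prop:rad} and the compactness of $\{u\le T_1\}$ now give the main result.

\begin{Cor}\label{cor:main}
Let $p\ge p_*$ and let $\phi$ be a global solution. If $p<5$, or if $\phi$ is radial, then \eqref{eq:main} holds for all $t\ge0$ and $x\in\R^3$.
\end{Cor}

At late times the radial estimate needs no information about earlier singular behaviour.

\begin{Theorem}\label{thm:radial}
Let $p\ge5$. There are $T_0$ and $C$, depending only on $F$ and $K$, such that every radial solution satisfies \eqref{eq:main} at all points of its domain with $u\ge T_0$.
\end{Theorem}

\begin{proof}
Let $\eta(T)$ be the supremum of $|\phi|$ over $v\ge T$, so that $\eta(T_1)\le\eps$. On a ray with $u\ge2T$, the points with $v<T$ have $r\ge u/4$. Hence $|\phi|\le C/r$ and \eqref{eq:smallray} give
\[
 I(u)\le C\eta(T)^{p-2}+Cu^{2-p}\qquad(u\ge2T).
\]
If $\eps$ is small, \eqref{eq:radkirch} yields $\eta(2T)\le2^{1-p}\eta(T)+CT^{2-p}$ for $T\ge T_1$. Thus $\eta(T)\le CT^{2-p}$, and $I(u)\le Cu^{2-p}$ for $u\ge2T_1$.

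By \eqref{eq:av} it follows that $|\phi|\le C\jb u^{-1}\jb v^{3-p}$ for $|v|\ge2T_1$. By $|w|\le C$ the same bound holds on the rest of $u\ge4T_1$. Since $p(p-3)>1$, \eqref{eq:john} now gives \eqref{eq:main} for $|v|\ge4T_1$. The bound $|w|\le C$ gives it on the rest of $u\ge8T_1$.
\end{proof}

\begin{Cor}\label{cor:weak}
For the scalar equation with $p\ge5$ and radial $C_c^\infty$ data there is a global weak solution of bounded energy which satisfies \eqref{eq:main} almost everywhere on $u\ge T_0$.
\end{Cor}

\begin{proof}
The proof of Theorem~\ref{thm:radial}, including the results on which it rests, uses only the properties
\[
 0\le F(y)\le C|y|^{p+1},\qquad|y||\nabla F(y)|\le CF(y),\qquad y\cdot\nabla F(y)\ge4F(y).
\]
The functions $F_n(y)=F(y)(1+y^2/n)^{(3-p)/2}$ have these properties uniformly in $n$, and they grow like $y^4$. By \cite{Joergens} they give global radial $C^2$ solutions $\phi_n$. These have uniformly bounded energy and satisfy \eqref{eq:main} uniformly on $u\ge T_0$. A subsequence converges almost everywhere, and $F_n'(\phi_n)$ is bounded in $L^\infty_tL_x^{(p+1)/p}$. So the limit is a weak solution, as in \cite{Strauss70}.
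\end{proof}

The same flux still gives information below $p_*$.

\begin{Theorem}\label{thm:below}
Let $7/3<p<p_*$ and let $\phi$ be a global solution, not necessarily radial. Then
\begin{align*}
 |\phi|&\le C\jb u^{-1}\jb v^{-\kappa}&&\text{if }p>5/2\text{ and }0<\kappa<\frac{2p-5}{3-p},\\
 |\phi|&\le C\jb u^{-\alpha}&&\text{if }p\le5/2\text{ and }0<\alpha<\frac{p-2}{3-p}.
\end{align*}
In both cases there is a free wave $\phi_+$ with $\|\nabla_{t,x}(\phi-\phi_+)(t)\|_{L^2}\to0$ as $t\to\infty$.
\end{Theorem}

\begin{proof}
Take $\gamma=p-1$ and $b<1$ close to $1$. Let $h$ be the asserted weight, so that $|\phi_L|\le Ch$. Let $S$ be the maximum of $|\phi|/h$ on a solid backward cone. By H\"older's inequality and \eqref{eq:flux},
\[
 \int_{\N(q)}|\phi|^pd\mu\le CS^{\frac{p-b}{1+b}}\Big(\int_{\N(q)}Q^{-b}h^{p-b}d\mu\Big)^{\frac1{1+b}}.
\]
The power of $S$ is less than one. It therefore suffices to bound the last integral by $Ch(q)^{1+b}$.

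In the first case use \eqref{eq:Q1} with $j=p-b$ and $k=\kappa(p-b)$. We need $\sigma>1$, $1-b<k<1$ and $2-\sigma-b-k<-\kappa(1+b)$. At $b=1$ these conditions read $2p-4>1$, $0<\kappa(p-1)<1$ and $\kappa(3-p)<2p-5$.

In the second case use \eqref{eq:Q2} with $j=\alpha(p-b)$. We need $\sigma+b<2$ and $1-\sigma-2b<-\alpha(1+b)$. At $b=1$ these read $\alpha(p-1)<4-p$ and $\alpha(3-p)<p-2$.

All these inequalities hold and are strict, so they persist for $b$ near $1$. Finally, \eqref{eq:spacetime} gives
\[
 \|\nabla F(\phi(t))\|_{L^2}^2\le C\|\phi(t)\|_{L^\infty}^{p-1}\jb t^{1-p}\le C\jb t^{-(1+\alpha)(p-1)},
\]
with $\alpha=1$ in the first case. Because $p>7/3$, we can arrange $(1+\alpha)(p-1)>2$. Then $\nabla F(\phi)\in L^1_tL^2_x$, which implies scattering.
\end{proof}

\section{A self-similar solution}\label{sec:ss}

In this section and the next, $1+\sqrt2<p<p_*$. With $a=(3-p)/(p-1)\in(0,1)$ and $\delta=2(p-2)$, this assumption says exactly that
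\begin{equation}\label{eq:window}
 2a<\delta<4a .
\end{equation}
Let $\Omega$ be a skew matrix with $F\circ e^{s\Omega}=F$ for all $s$, and put $\Lambda=a-\Omega$. In the cone $v>0$ we look for a radial solution of the form
\begin{equation}\label{eq:ansatz}
 r\phi_*=v^{-\Lambda}Y(\rho),\qquad\rho=\frac12\log\frac uv .
\end{equation}
Equivalently, $\phi_*=(uv)^{-(1+\Lambda)/2}\Psi(\rho)$ with $\Psi=e^{\Lambda\rho}Y/\sinh\rho$. So $\phi_*$ is smooth at the axis if $\Psi$ is smooth and even. Equation \eqref{eq:wav} becomes
\begin{equation}\label{eq:ode}
 Y''+2\Lambda Y'=c\,\nabla F(Y),\qquad c(\rho)=e^{(3-p)\rho}(\sinh\rho)^{1-p},
\end{equation}
and $c\sim2^{p-1}e^{-\delta\rho}$ as $\rho\to\infty$. A term of size $e^{-2a\rho}$ in $Y'$ would represent incoming radiation. We need a solution without it.

\begin{Prop}\label{prop:ss}
There are a potential $F$ of power $p$ on $\R^5$, a matrix $\Omega$ as above and a smooth, nowhere vanishing solution \eqref{eq:ansatz} in $v>0$ such that $Y'=O(e^{-\delta\rho})$ and $Y(\infty)\ne0$.
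\end{Prop}

\begin{proof}
To a curve $Y$ we attach the invariants
\[
 M=|Y|^2,\qquad A=|Y'|^2,\qquad N=\Omega Y\cdot Y',\qquad E=|\Omega Y|^2 .
\]
For a function $g(\rho)$, which is to become $F(Y)$, consider the equations
\begin{equation}\label{eq:inv}
 \frac12A'+2aA=cg',\qquad 2N=A+(p+1)cg-\frac12M''-aM',\qquad E'=N'+2aN .
\end{equation}
In terms of $\cF:=(Y''+2\Lambda Y')/c$ they are equivalent to
\begin{equation}\label{eq:compat}
 Y'\cdot\cF=g',\qquad Y\cdot\cF=(p+1)g,\qquad\Omega Y\cdot\cF=0 .
\end{equation}
The squared distance of $Y'$ from the span of $Y$ and $\Omega Y$ is
\[
 D:=A-\frac{M'^2}{4M}-\frac{N^2}E=e^{-2a\rho}\sinh^2\!\rho\;\operatorname{dist}\big(\Psi',\operatorname{span}(\Psi,\Omega\Psi)\big)^2 .
\]
We first solve \eqref{eq:inv} with $g,M,E,D>0$. We then find $Y$, and finally $F$.

\emph{Step 1: a model near the axis.} Regard $\mathcal H=L^2(\R,\pi^{-1/2}e^{-\nu^2}d\nu;\mathbb C)$ as a real Hilbert space, with $\Omega$ multiplication by $i\nu$. The curve $Y^0=1-e^{-2(a-i\nu)\rho}$ satisfies \eqref{eq:inv} with $g=0$. It has
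\[
 M^0=1+e^{-4a\rho}-2e^{-2a\rho-\rho^2},\qquad A^0=(4a^2+2)e^{-4a\rho},\qquad E^0(\infty)=\frac12 ,
\]
and $\Psi^0=2\sinh((a-i\nu)\rho)/\sinh\rho$ is smooth and even. For $\rho>0$ we have $D^0>0$, since a linear relation would make $e^{2i\nu\rho}$ a rational function of $\nu$. Also $D^0/\rho^4$ has a positive limit at $0$. Indeed, $(\Psi^0)''(0)$ is cubic in $\nu$, while $\Psi^0(0)$ and $\Omega\Psi^0(0)$ are at most quadratic.

For $k_0,\eps>0$ consider the curve $Y^1=(\sqrt{k_0}\,Y^0,\ \sqrt\eps\,e^{-a\rho}\sinh\rho)$ in $\mathcal H\oplus\R$, with $\Omega=0$ on $\R$. It satisfies \eqref{eq:inv} with
\[
 g^1=\eps\,\frac{1-a^2}{p+1}\,(e^{-a\rho}\sinh\rho)^{p+1}.
\]
Again $\Psi^1$ is smooth and even, and $D^1\ge k_0D^0$.

\emph{Step 2: a model near infinity.} Let $\rho_1$ be large and $\xi=\rho-\rho_1$. For a constant $\lambda_0>0$ to be fixed below, put
\[
 \lambda=\lambda_0e^{-2a\rho_1},\qquad\eps=\lambda^2e^{\delta\rho_1}.
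\]
Since $\delta<4a$, we have $\eps\to0$ as $\rho_1\to\infty$. In Steps 2 and 3 all implied constants are independent of $\rho_1$.

We solve \eqref{eq:ode} in $\R^2$ for $\xi\ge-1$, with $\Omega=0$ and with $\hat F(y)=\eps\lambda^{-1}y_1^py_2$ in place of $F$. Write $\hat Y=(1+\lambda^2\alpha,\ \lambda(1+\beta))$ and $\tilde c=e^{\delta\rho_1}c$, so that $\tilde c\to2^{p-1}e^{-\delta\xi}$ as $\rho_1\to\infty$. It suffices to solve
\[
 \beta=\mathcal G\big[\tilde c\,(1+\lambda^2\alpha)^p\big],\qquad
 \alpha=p\,\mathcal G\big[\tilde c\,(1+\lambda^2\alpha)^{p-1}(1+\beta)\big],
\]
where
\[
 \mathcal G[z](\xi)=\int_\xi^\infty\frac{e^{2a(\xi'-\xi)}-1}{2a}\,z(\xi')\,d\xi' .
\]
The integrals converge because $\delta>2a$. For small $\lambda$, substituting the first equation into the second gives a contraction for bounded $\alpha$. The solution satisfies $\alpha,\beta,-\alpha',-\beta'\asymp e^{-\delta\xi}$. As $\rho_1\to\infty$ these functions converge to limits independent of $\lambda_0$. With $\hat g=\hat F(\hat Y)$ it follows that
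\begin{equation}\label{eq:tail}
 \hat g\asymp\eps,\qquad-\hat g'\asymp\eps e^{-\delta\xi},\qquad\hat A\asymp\lambda^2e^{-2\delta\xi},\qquad|\hat M-1|+|\hat M'|+|\hat M''|\le C\lambda^2 .
\end{equation}
Moreover, $\hat Y$ turns monotonically about the origin, with angular speed $\asymp\lambda e^{-\delta\xi}$.

\emph{Step 3: joining the models.} Let $g=\hat g$ for $\rho\ge\rho_1$. Continue $g$ to $[2,\rho_1]$ by $g'=\chi(\xi)\hat g'$, where $\chi$ rises smoothly from $0$ for $\xi\le-1$ to $1$ for $\xi\ge0$. Let $g=g^1$ on $[0,1]$. On $[1,2]$ interpolate, with a fixed cutoff, between $g^1$ and the constant $g(2)$. Then $0<g\le C\eps$ for $\rho>0$. Solve the first equation of \eqref{eq:inv} by
\[
 A(\rho)=-2e^{-4a\rho}\int_\rho^\infty e^{4a\rho'}c\,g'\,d\rho' .
\]
By \eqref{eq:window} and \eqref{eq:tail}, $A=\hat A$ on $[\rho_1,\infty)$ and $A\asymp e^{-4a\rho}$ on $[2,\rho_1]$. On $[2,\rho_1-1]$ the function $e^{4a\rho}A$ is a constant. As $\rho_1\to\infty$ this constant tends to a fixed positive multiple of $\lambda_0^2$, and we choose $\lambda_0$ so that the limit is $4a^2+2$. Since $cg'=O(\eps)$ on $[0,2]$, we get $A\to A^0$ on compact sets. Define $k_0$ by $A(0)=k_0(4a^2+2)+\eps$. Then $k_0\to1$, and $A=A^1$ on $[0,1]$.

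For small $k\ge0$ put
\[
 M=M^1\text{ on }[0,1],\qquad M=M^0+k\text{ on }[2,\rho_1-1],\qquad M=\hat M+k\text{ on }[\rho_1,\infty),
\]
and interpolate with fixed cutoffs on the two remaining unit intervals. Define $N$ and $E$ by the last two equations of \eqref{eq:inv}, with $E(0)=0$. On $[0,1]$ we have obtained the invariants of $Y^1$. On $[\rho_1,\infty)$ we have $N=0$, so $E$ is constant there. Integrating \eqref{eq:inv} shows that this constant is
\[
 a\int_0^\infty\big(A+(p+1)cg\big)d\rho-a^2M(\infty)=:E_\infty-a^2k ,
\]
where $E_\infty$ does not depend on $k$.

We claim that $M,E,D>0$ on $(0,\rho_1]$ if $\rho_1$ is large and $k$ is small. On $(0,1]$ this follows from Step 1. On $[2,\rho_1]$ we have $cg\le C\eps e^{-\delta\rho}\le Ce^{-4a\rho}$, again because $\delta<4a$. Hence
\[
 |M'|+|M''|+|N|+|E'|\le Ce^{-4a\rho}\qquad\text{on }[2,\rho_1].
\]
On compact subsets of $[1,\infty)$ the invariants and their derivatives converge to those of $Y^0$, as $\rho_1\to\infty$ and $k\to0$. So for a large fixed $\rho_0$ we have, on $[\rho_0,\rho_1]$,
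\[
 M\ge\frac12,\qquad E\ge\frac14,\qquad D\ge C^{-1}e^{-4a\rho}-Ce^{-8a\rho}>0 .
\]
On $[1,\rho_0]$ the claim follows from the convergence. We now fix $\rho_1$.

\emph{Step 4: the curve.} On $\R^5=\mathbb C\times\R^3$ let $\Omega(y_0,y')=(i\omega y_0,0)$, with $\omega$ large. Choose $k=E_\infty/(\omega^2+a^2)$, so that $E=\omega^2k$ on $[\rho_1,\infty)$. Put
\[
 Y=\sqrt M\,\big(e^{i\theta}\sin\vartheta,\ \Gamma(\sigma)\cos\vartheta\big),
\]
where $\Gamma$ is a unit speed curve in $S^2$, $\theta(0)=\sigma(0)=0$, $0<\vartheta<\pi/2$, and
\[
 \sin^2\vartheta=\frac E{\omega^2M},\qquad\theta'=\frac{\omega N}E,\qquad\sigma'=\frac{\sqrt{D/M-\vartheta'^2}}{\cos\vartheta}.
\]
Differentiation shows that $Y$ has the invariants $M,A,N,E$, provided the square root is real.

Near $0$, by Step 1, the functions $E/M$, $D/(\rho^2M)$ and $e^{2a\rho}M/\sinh^2\rho$ are smooth, even and positive, and $N/E-1$ is smooth and odd. Thus on $(0,\rho_1]$ we have $D/M\ge C^{-1}\rho^2$ and $\vartheta'^2\le C\omega^{-2}\rho^2$, uniformly for small $k$. For large $\omega$ it follows that $\sigma'>0$ there. It also follows that $\vartheta$, $\theta-\omega\rho$ and $\sigma$ are smooth and even near $0$, with $\sigma''(0)>0$. Hence $\Psi$ is a smooth function of $\sigma$, and of $\rho^2$, up to $\rho=0$, and $\Psi(0)\ne0$.

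For $\rho\ge\rho_1$ the first component of $Y$ is constant, $M\cos^2\vartheta=\hat M$, and $\sigma'$ is the angular speed of $\hat Y$. So $\sigma$ increases to a finite limit $\sigma_\infty$. Take for $\Gamma$ a smooth embedded arc of length $\sigma_\infty$ whose last part lies on a great circle. For large $\rho$ we then have $Y=(\mathrm{const},\hat Y)$, after identifying the plane of that circle isometrically with $\R^2$. In particular $Y'=O(e^{-\delta\rho})$ and $Y(\infty)\neq0$.

\emph{Step 5: the potential.} We seek $F=|y|^{p+1}G$, where $G>0$ is invariant under dilations and under $e^{s\Omega}$, such that $F(Y)=g$ and $\nabla F(Y)=\cF$. The quotient of $\{y_0\ne0,\ y'\ne0\}$ by these symmetries is $(0,\pi/2)\times S^2$. In it $Y$ traces the compact simple arc $(\vartheta,\Gamma(\sigma))$, which is smooth for $0\le\sigma<\sigma_\infty$.

By the last two relations in \eqref{eq:compat}, the requirements on $F$ prescribe a positive value and a differential of $G$ at each point of the arc. By the first relation, the tangential part of this differential is the derivative of the value. These data are smooth up to $\sigma=0$, because $\phi_*$ is smooth at the axis and $F(\Psi)$ is prescribed there as $\eps(1-a^2)/(p+1)$. So near each point with $\sigma<\sigma_\infty$ there is a suitable $G$, for instance one that is affine in normal coordinates. Near the endpoint $\sigma_\infty$ we take for $F$ the function $\hat F$, composed with the orthogonal projection onto the plane of Step 4. Away from the arc we take $G=1$. A partition of unity preserves positivity, and it preserves the values and differentials along the arc. The resulting $F$ is a potential of power $p$, and \eqref{eq:ode} holds.
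\end{proof}

\section{Compactly supported data}

The solution $\phi_*$ is singular on $v=0$. It remains to show that it describes the late behaviour of a solution with regular data.

\begin{Theorem}\label{thm:counter}
Let $1+\sqrt2<p<p_*$. There are a potential of power $p$ on $\R^5$ and radial $C_c^\infty$ data whose global solution satisfies
\[
 \lim_{t\to\infty}t^{2/(p-1)}|\phi(t,0)|>0 .
\]
Since $2/(p-1)<p-1$, this solution violates \eqref{eq:main}.
\end{Theorem}

\begin{proof}
Take $F$ and $\phi_*$ from Proposition~\ref{prop:ss}, and fix $a<\kappa<p-2$. Let $X$ be the space of continuous $\R^5$-valued functions $\psi$ on $[1,\infty)$ with $u^{1+\kappa}\psi\to0$, normed by $\sup u^{1+\kappa}|\psi|$. Let $Z$ be the analogous space on the strip $\Sigma=\{1\le v\le2,\ u\ge v\}$.

\emph{Step 1: the rescaling map.} In terms of $z=\d_uw$, the radial equation in $\Sigma$ with data $\d_uw=\psi$ on $v=1$ reads
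\begin{equation}\label{eq:goursat}
 z(u,v)+\frac14\int_1^v\big[r\nabla F(w/r)\big](u,v')\,dv'=\psi(u),\qquad w(u,v)=\int_v^uz(u',v)\,du' .
\end{equation}
For $\phi_*$ we have $z_*=v^{-\Lambda}Y'/(2u)=O(u^{1-p})$. So $z_*\in Z$ and $\psi_*:=z_*(\cdot,1)\in X$.

In general $|w/r|\le C\|z\|/u$. Hence the first integral in \eqref{eq:goursat} is $O(u^{1-p})$ and defines a $C^1$ map $Z\to Z$. Its derivative at $z_*$ is
\[
 \mathcal Tz=\frac14\int_1^v\nabla^2F(\phi_*)\,w\,dv' .
\]
This is a Volterra operator in $v$, so $1+\mathcal T$ is invertible. It is compact by the Arzel\`a--Ascoli theorem, since $w$ is Lipschitz in $u$ and $\kappa<p-2$. By the implicit function theorem, \eqref{eq:goursat} has a solution $z$ that depends in a $C^1$ way on $\psi$ near $\psi_*$. Put
\[
 (\cP\psi)(u)=2^{1+\Lambda}z(2u,2).
\]
The map $w\mapsto2^\Lambda w(2u,2v)$ is a symmetry of the equation and fixes $r\phi_*$. So $\cP\psi_*=\psi_*$. If $\cP^n\psi\to\psi_*$, then $\psi$ generates, strip by strip, a solution on all of $v\ge1$. As $\phi(t,0)=2z(t,t)$ and $1+a=2/(p-1)$, that solution satisfies
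\begin{equation}\label{eq:limit}
 t^{2/(p-1)}|\phi(t,0)|\to|\Psi(0)|>0 .
\end{equation}

\emph{Step 2: a stable manifold.} The derivative $P=\cP'(\psi_*)$ is the sum of a compact operator and the map $\psi\mapsto2^{1+\Lambda}\psi(2\,\cdot)$, whose norm is at most $2^{a-\kappa}<1$. Outside the disc of that radius the spectrum therefore consists of isolated eigenvalues of finite multiplicity. Choose $\theta\in(2^{a-\kappa},1)$ so that the circle of radius $\theta$ avoids the spectrum. Let $\pi_s$ and $\pi_u$ be the spectral projections for its inside and outside. Then $\pi_u$ has finite rank.

Write $\cP(\psi_*+y)=\psi_*+Py+\mathcal R(y)$. The Lipschitz constant of $\mathcal R$ on small balls about $0$ is arbitrarily small. So for small $y\in\pi_sX$ the Lyapunov--Perron equations
\[
 y_n=P^ny+\sum_{j<n}P^{n-1-j}\pi_s\mathcal R(y_j)-\sum_{j\ge n}P^{n-1-j}\pi_u\mathcal R(y_j),\qquad n\ge0,
\]
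are solved by contraction in the norm $\sup_n\theta^{-n}\|y_n\|$. The map $\Theta(y):=\pi_uy_0$ is Lipschitz, with $\Theta(y)=o(\|y\|)$. Thus $\cP^n\psi\to\psi_*$ whenever $\psi$ is near $\psi_*$ and
\begin{equation}\label{eq:stable}
 \pi_u(\psi-\psi_*)=\Theta\big(\pi_s(\psi-\psi_*)\big).
\end{equation}

The closure of $C_c^\infty((1,\infty))$ in $X$ is $\{\psi:\psi(1)=0\}$. If $\psi_n$ is bounded and supported in $[1,1+1/n]$, then $\mathcal T\psi_n\to0$ and so $P\psi_n\to0$. Hence $\pi_uP$ maps $C_c^\infty((1,\infty))$ onto $\pi_uX$. Choose a subspace $X_0\subset C_c^\infty((1,\infty))$ on which it is a bijection.

\emph{Step 3: cutting off.} For $\eta$ in a small closed ball of $X_0$, let $w^\eta$ solve \eqref{eq:goursat} with $\psi=\psi_*+\eta$. It is bounded and $\d_uw^\eta=O(u^{1-p})$, uniformly in $\eta$. Let $\chi(v)$ be smooth, equal to $0$ for $v\le5/4$ and to $1$ for $v\ge7/4$. For large $T$ solve the radial equation in $\{t\ge T,\ v\le2\}$ with the data
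\[
 (\tilde w,\d_u\tilde w)=\chi(v)\,(w^\eta,\d_uw^\eta)\qquad\text{at }t=T .
\]
The solution vanishes for $v\le1$. In the equation $4\d_u\d_v\tilde w=-r^{1-p}\nabla F(\tilde w)$, the coefficient has integral $O(T^{2-p})$ over $\Sigma\cap\{t\ge T\}$. So $\tilde w$ exists by contraction and depends continuously on $\eta$. Uniformly in $\eta$ and $T$, it is bounded and $\d_u\tilde w=O(u^{1-p})$.

Define $\psi^\eta(u)$ as $2^{1+\Lambda}\d_uw^\eta(2u,2)$ for $u\le T-1$, and as $2^{1+\Lambda}\d_u\tilde w(2u,2)$ for $u\ge T-1$. Then $\psi^\eta\in X$ is continuous in $\eta$, and
\[
 \|\psi^\eta-\cP(\psi_*+\eta)\|\le CT^{\kappa+2-p}.
\]
Condition \eqref{eq:stable} for $\psi^\eta$ therefore has the form $\pi_uP\eta=o(\|\eta\|)+O(T^{\kappa+2-p})$, with a continuous right side. If the ball is small and $T$ is then taken large, Brouwer's theorem gives a solution $\eta$.

For this $\eta$ we join three pieces: $w^\eta$ in $\Sigma\cap\{t\le T\}$, the function $\tilde w$, and the solution in $v\ge2$ generated, after rescaling, by $\psi^\eta$. The result satisfies \eqref{eq:limit}. In $\{v\ge1,\ t\le T\}$ it has the smooth characteristic data $\psi_*+\eta$, and it equals $\phi_*$ near the vertex. There $\phi$ does not vanish, since on each rescaled strip it is close to $\phi_*$, so $F$ is smooth along it. Smoothness therefore propagates through this region: away from the axis by differentiating \eqref{eq:goursat}, and across the axis by local existence and uniqueness for the Cauchy problem.

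Hence the Cauchy data at $t=T$ are radial and belong to $C_c^\infty$. By Proposition~\ref{prop:sub} they have a global $C^2$ solution. It coincides with the one just constructed, since both solve the same Volterra equations. A translation in time finishes the proof.
\end{proof}

\section{Discussion}

For defocusing systems there are two different thresholds. Small solutions obey \eqref{eq:main} above the Strauss exponent $1+\sqrt2$, while arbitrary solutions are guaranteed to do so only from $p_*$ on. The reason is visible in \eqref{eq:window}. The inequality $2a<\delta$ makes self-similar decay slower than \eqref{eq:main}. The inequality $\delta<4a$ lets a weak interaction far from the axis send back enough radiation to sustain it.

The scalar equation with $1+\sqrt2<p<p_*$ remains open. Theorem~\ref{thm:below} gives part of the expected decay there. Theorem~\ref{thm:counter} shows that a proof of \eqref{eq:main} would have to use a property of the scalar nonlinearity that positive homogeneous potentials do not share.

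For $p>5$ we have not addressed blow-up in finite time. By Theorem~\ref{thm:radial}, a radial solution can become unbounded only before a time determined by $F$ and $K$. Without symmetry, Theorem~\ref{thm:bounded} reduces the decay problem to boundedness.

\begin{thebibliography}{99}

\bibitem{Asakura} F.~Asakura, Existence of a global solution to a semi-linear wave equation with slowly decreasing initial data in three space dimensions, Comm. Partial Differential Equations 11 (1986), 1459--1487.

\bibitem{BS09} R.~Bieli and N.~Szpak, Global pointwise decay estimates for defocusing radial nonlinear wave equations, arXiv:0903.0799.

\bibitem{BS10} R.~Bieli and N.~Szpak, Large data pointwise decay for defocusing semilinear wave equations, arXiv:1002.3623.

\bibitem{CIP} M.~Cadiot, A.~D.~Ionescu and S.~Palasek, Finite-time blow-up for the real-valued defocusing energy-supercritical NLW, arXiv:2610.06678.

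\bibitem{DR} M.~Dafermos and I.~Rodnianski, A new physical-space approach to decay for the wave equation with applications to black hole spacetimes, XVIth International Congress on Mathematical Physics (2010), 421--432.

\bibitem{Grillakis} M.~Grillakis, Regularity and asymptotic behaviour of the wave equation with a critical nonlinearity, Ann. of Math. 132 (1990), 485--509.

\bibitem{John} F.~John, Blow-up of solutions of nonlinear wave equations in three space dimensions, Manuscripta Math. 28 (1979), 235--268.

\bibitem{Joergens} K.~J\"orgens, Das Anfangswertproblem im Grossen f\"ur eine Klasse nichtlinearer Wellengleichungen, Math. Z. 77 (1961), 295--307.

\bibitem{KM} C.~E.~Kenig and F.~Merle, Nondispersive radial solutions to energy supercritical non-linear wave equations, with applications, arXiv:0810.4834.

\bibitem{KV} R.~Killip and M.~Visan, The defocusing energy-supercritical nonlinear wave equation in three space dimensions, arXiv:1001.1761.

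\bibitem{Looi} S.-Z.~Looi, Pointwise decay for the energy-critical nonlinear wave equation, preprint (2022).

\bibitem{Pecher} H.~Pecher, Das Verhalten globaler L\"osungen nichtlinearer Wellengleichungen f\"ur gro\ss e Zeiten, Math. Z. 136 (1974), 67--92.

\bibitem{SWZ} F.~Shao, D.~Wei and Z.~Zhang, On blow-up for the supercritical defocusing nonlinear scalar wave equation, arXiv:2610.19757.

\bibitem{Strauss68} W.~Strauss, Decay and asymptotics for $\Box u=F(u)$, J. Funct. Anal. 2 (1968), 409--457.

\bibitem{Strauss70} W.~Strauss, On weak solutions of semi-linear hyperbolic equations, An. Acad. Brasil. Ci\^enc. 42 (1970), 645--651.

\bibitem{SBCR} N.~Szpak, P.~Bizo\'n, T.~Chmaj and A.~Rostworowski, Linear and nonlinear tails II: spherical symmetry, arXiv:0712.0493.

\bibitem{Tao} T.~Tao, Finite time blowup for a supercritical defocusing nonlinear wave system, arXiv:1602.08059.

\bibitem{WY} D.~Wei and S.~Yang, On the defocusing semilinear wave equations in three space dimension with small power, arXiv:2104.11419.

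\bibitem{Yang} S.~Yang, Pointwise decay for semilinear wave equations in $\R^{1+3}$, arXiv:1908.00607.

\end{thebibliography}

\end{document}
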